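\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks, bookmarksdepth=2, colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bone}{\mathbf{1}}
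\newcommand{\id}{\mathrm{id}}
\newcommand{\kar}{\mathrm{kar}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\uPerm}{\underline{Perm}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}

\title{Abelian envelopes for permutations and other distal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden attached a tensor category to any measure on a Fra\"iss\'e class, and showed that it has an abelian envelope if the measure is quasi-regular and nilpotents have trace zero. We prove the converse for all distal classes. The proof goes through a zero--one law for the supports of the measure. We also settle a problem of Snowden about the thirty-seven measures on permutations: none of the associated categories has an abelian envelope, and each has infinitely many pre-Tannakian local abelian envelopes.
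\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tensor categories from measures}

Let $\fF$ be a Fra\"iss\'e class of finite relational structures, and let $k$ be a field. A \defn{measure} $\mu$ on $\fF$ attaches an element of $k$ to each embedding in $\fF$. It is required to equal~1 on isomorphisms, to be multiplicative under composition, and to be additive over amalgamations. From this data, Harman and Snowden \cite{HS} built a rigid tensor category $\uPerm(\fF;\mu)$. This category is seldom abelian, and one would like to complete it to a pre-Tannakian category.

They found a universal completion, or abelian envelope, under two hypotheses \cite[Theorem~13.2]{HS}. The first is that $\mu$ is \defn{quasi-regular}: there is a structure $A$ in $\fF$ such that $\mu$ is non-zero on every embedding out of $A$. The second, called (Nil), is that nilpotent matrices have trace zero (\S \ref{ss:perm}). The second hypothesis is easily seen to be necessary. The role of the first has been much less clear, and this matters because many known measures fail it.

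The class $\fP$ of permutations, meaning finite sets with two total orders, is a good example. Snowden \cite{Sno1} proved that $\fP$ has exactly~37 measures, and posed the problem of deciding whether the~37 resulting categories have abelian envelopes. In this paper we solve that problem, along with the corresponding problem for every class to which the method of \cite{Sno1} applies.

\subsection{Abelian envelopes} \label{ss:env}

For us, tensor categories are additive, $k$-linear and symmetric monoidal, and tensor functors preserve this structure. An \defn{abelian tensor category} is a rigid tensor category that is abelian and in which $\End(\bone)$ is a field, possibly larger than $k$. It is \defn{pre-Tannakian} if $\End(\bone)=k$, objects have finite length, and morphism spaces are finite dimensional.

Let $\cP$ be a rigid tensor category. A faithful tensor functor $\Psi \colon \cP \to \cT$ to an abelian tensor category is a \defn{weak abelian envelope} if, for every abelian tensor category $\cT'$, composition with $\Psi$ is an equivalence from exact tensor functors $\cT \to \cT'$ to faithful tensor functors $\cP \to \cT'$. It is an \defn{abelian envelope} if it is also full. These terms follow \cite[\S 2.1]{CEOP}; see Remark~\ref{rmk:targets} for the choice of test categories $\cT'$. In general, Coulembier \cite{Cou2} showed that there is a family of \defn{local abelian envelopes} $\cP \to \cT_i$ such that each faithful tensor functor to an abelian tensor category factors through exactly one of them, by an exact tensor functor.

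\subsection{The main results}

Following Nekrasov and Snowden \cite{NS}, we call $\fF$ \defn{distal} if it has finitely many minimal marked structures (see \S \ref{ss:distal}). Informally, the position of a point relative to a finite set is always determined by boundedly many neighbors. Total orders, cyclic orders and permutations are examples. Our first theorem is a converse to the theorem of Harman and Snowden.

\begin{theorem} \label{thm:main}
Let $\mu$ be a $k$-valued measure on a distal class $\fF$. Then $\uPerm(\fF;\mu)$ has an abelian envelope if and only if $\mu$ is quasi-regular and satisfies {\rm (Nil)}.
\end{theorem}

If the members of $\fF$ have no non-trivial automorphisms, for instance if they are ordered, then (Nil) holds automatically (Remark~\ref{rmk:nil}). One might hope to find other pre-Tannakian categories by giving up fullness. The second theorem says that there are none to be found this way.

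\begin{theorem} \label{thm:weak}
Let $\mu$ be a $k$-valued measure on a distal class $\fF$, and suppose that $\uPerm(\fF;\mu)$ has a weak abelian envelope $\cT$ that is pre-Tannakian. Then $\cT$ is the abelian envelope of $\uPerm(\fF^+;\nu)$ for a quasi-regular measure $\nu$ on some Fra\"iss\'e class $\fF^+$.
\end{theorem}

The obstruction behind these theorems can be applied without classifying measures.

\begin{corollary} \label{cor:orders}
Let $n \ge 2$, and let $\fF$ be the class of finite sets equipped with $n$ total orders, or with $n$ cyclic orders, or with one total order and a coloring by $n$ colors. For every measure $\mu$ on $\fF$, the category $\uPerm(\fF;\mu)$ has no abelian envelope, and no pre-Tannakian weak abelian envelope.
\end{corollary}

For permutations we prove more. Let $\cD$ be the Delannoy category \cite{HSS}, the semi-simple pre-Tannakian category attached to the Euler characteristic on $(\bQ,<)$.

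\begin{theorem} \label{thm:perm}
Let $\mu$ be any of the~37 measures on $\fP$, valued in any field. There are faithful tensor functors $\Phi_n \colon \uPerm(\fP;\mu) \to \cD$, for $n \ge 1$, no two of which factor through the same local abelian envelope. Thus $\uPerm(\fP;\mu)$ has infinitely many pre-Tannakian local abelian envelopes, and no weak abelian envelope.
\end{theorem}

\begin{remark} \label{rmk:targets}
Authors differ over which categories $\cT'$ to allow in the universal property. Theorem~\ref{thm:perm} rules out an envelope under every such convention, since it only uses $\cT'=\cD$. If $k$ is $\bC$ or a finite field, then the other results remain true when one requires $\End(\bone)=k$, as in \cite{Cou1,CEOP}; see Remark~\ref{rmk:field}. Their proofs do use one category $\cT'$ whose objects can have infinite length.
\end{remark}

\subsection{The method}

Given $A$ in $\fF$, the extensions of $A$ of non-zero measure form a Fra\"iss\'e class. Its limit $M_A$ carries a semi-simple tensor category, to which $\uPerm(\fF;\mu)$ maps. These functors become faithful in the limit as $A$ grows. Now the truth of a first order sentence in $M_A$ can be computed with kernels and images, which exact functors preserve. So an envelope forces the $M_A$ to satisfy a zero--one law, and their limit is $\omega$-categorical (Theorem~\ref{thm:law}). This much holds for any Fra\"iss\'e class.

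Each $M_A$ contains a finite set over which the measure never vanishes, namely $A$. The size of this set is unbounded, so there is no formal reason for the limit to contain one. We show that it does when $\fF$ is distal (Proposition~\ref{prop:tight}), and Theorems~\ref{thm:main} and~\ref{thm:weak} follow. For Theorem~\ref{thm:perm} we replace the $M_A$ by explicit permutations made of intervals and squares.

\subsection{Relation to other work}

The closest earlier results concern a single total order. Coulembier, Harman and Snowden \cite{CHS} showed that the second Delannoy category has no abelian envelope, by giving two functors to $\cD$ that belong to different local envelopes. Section~\ref{s:perm} adapts this strategy, and their use of lexicographic sums and products, to two orders. Coulembier and Snowden \cite{CS} then proved that there are exactly two local envelopes in that case. Existence theorems for envelopes appear in \cite{Cou1,CEOP,FLP}, and the ``if'' direction of Theorem~\ref{thm:main} is not new. It was conjectured in \cite{CEOP} that every object of an abelian envelope is a quotient of an object of the original category. This fails for general monoidal categories \cite{FGH}, but Theorem~\ref{thm:main} and Proposition~\ref{prop:exist} confirm it for distal classes.

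Supports, and their link to semi-simplification, are due to Harman, Nekrasov and Snowden \cite{HNS}; see \cite{EH} for more on tensor ideals in these categories. Ultraproducts of tensor categories were used by Deligne and Harman \cite{Har}. Distality originates in work of Simon \cite{Sim}.

\subsection{Open problems}

(a) Can a measure on a distal class that is not quasi-regular have a weak abelian envelope? Theorem~\ref{thm:weak} describes the pre-Tannakian ones, but does not exclude them.

(b) Does Theorem~\ref{thm:main} hold if the universal property is only tested on pre-Tannakian categories?

(c) In characteristic zero, does Theorem~\ref{thm:main} hold for every class with a finite signature?

\section{Measures and supports} \label{s:bg}

This section fixes notation and collects what we need from \cite{HS,HNS}. Throughout, $\fF$ is a Fra\"iss\'e class with finitely many structures of each size, up to isomorphism, and $\mu$ is a $k$-valued measure on $\fF$. See \cite{Mac} for Fra\"iss\'e limits and $\omega$-categoricity. We use three standard facts freely. In an abelian tensor category, $\bone$ is simple and tensoring with a non-zero object is exact and faithful. Exact tensor functors between such categories are faithful \cite[\S 2]{Del1}. In any rigid tensor category that is abelian, nilpotent endomorphisms have trace zero \cite[\S 3]{Del2}.

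\subsection{Tuples}

Let $\Omega$ be the Fra\"iss\'e limit of $\fF$, and put $G=\Aut(\Omega)$. We write $G_x$ for the pointwise stabilizer of a finite set or tuple $x$, and $xy$ for concatenation. An \defn{$\fF$-structure} is a structure whose finite substructures all belong to $\fF$. It is \defn{universal} if every member of $\fF$ embeds into it. The \defn{type} of a tuple in an $\fF$-structure is the isomorphism class of the labeled substructure that it spans. Types of $n$-tuples correspond to $G$-orbits on $\Omega^n$, so there are finitely many.

For tuples $x$ and $y$, let $\mu(y \mid x)$ be the measure of the inclusion of the structure on $x$ into the structure on $xy$. It depends only on the type of $xy$. The axioms for a measure become
\begin{align}
\mu(yz \mid x) &= \mu(y \mid x) \cdot \mu(z \mid xy), \label{eq:chain} \\
\mu(y \mid x) &= \textstyle \sum_i \mu(y_i \mid xz), \label{eq:refine}
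\end{align}
where the $y_i$ represent the $G_{xz}$-orbits on $G_x y$. If $f$ is a $G_x$-invariant function on $\Omega^m$, put $\int f=\sum_i f(y_i) \mu(y_i \mid x)$, where now the $y_i$ represent the $G_x$-orbits on $\Omega^m$. This does not depend on $x$ by \eqref{eq:refine}, and satisfies Fubini's theorem by \eqref{eq:chain}.

\subsection{The tensor categories} \label{ss:perm}

Let $A$ be a finite subset of $\Omega$. By a \defn{$G_A$-set} we mean a finite disjoint union of $G_A$-stable subsets of powers of $\Omega$. The category $\cP_A$ has an object $\Vec_X$ for each $G_A$-set $X$. A morphism $\Vec_X \to \Vec_Y$ is a $G_A$-invariant function $Y \times X \to k$, which we call a matrix, and composition is given by
\begin{displaymath}
(\psi \phi)(z,x) = \int_Y \psi(z,y) \phi(y,x) \, dy.
\end{displaymath}
We have $\Vec_X \otimes \Vec_Y=\Vec_{X \times Y}$. Each object is self-dual, and $\tr(\phi)=\int \phi(x,x) \, dx$. The category $\cP=\cP_{\emptyset}$ is $\uPerm(\fF;\mu)$. We say that $\mu$ satisfies (Nil) if nilpotent endomorphisms in $\cP_A$ have trace zero, for all $A$.

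\begin{lemma} \label{lem:nil}
If there is a faithful tensor functor $\Psi \colon \cP \to \cT$ to an abelian tensor category then $\mu$ satisfies {\rm (Nil)}.
\end{lemma}

\begin{proof}
Let $a$ enumerate $A$. Pointwise multiplication makes $R=\Psi(\Vec_{Ga})$ a non-zero separable commutative algebra. Every $R$-module in $\cT$ is a summand of a free one, so the abelian category of $R$-modules is rigid. For a $G_A$-set $Y$, let $\tilde{Y}$ be the $G$-set of pairs $(ga,gy)$ with $g \in G$ and $y \in Y$. A $G_A$-invariant matrix extends uniquely to a $G$-invariant matrix that is block diagonal over $Ga$. In this way $\Vec_Y \mapsto \Psi(\Vec_{\tilde{Y}})$ is a tensor functor from $\cP_A$ to $R$-modules. If $\phi$ is nilpotent then $\tr(\phi)$ acts by zero on $R$, and so vanishes.
\end{proof}

\subsection{Supports} \label{ss:supp}

Consider the structures $B \supset A$ in $\fF$ with $\mu(B \mid A) \ne 0$. By \eqref{eq:chain}, this class is closed under passing to substructures containing $A$, and $\mu$ is non-zero on all embeddings within it. By \eqref{eq:refine}, it has the amalgamation property. We let $M_A$ be its Fra\"iss\'e limit, and call it the \defn{support of $\mu$ over $A$}. It is a finite or countable $\fF$-structure that contains $A$ and is homogeneous over $A$. If $x$ is a tuple in $M_A$, then the types of $y$ over $Ax$ that occur in $M_A$ are exactly those with $\mu(y \mid Ax) \ne 0$.

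It follows that $\mu$ induces a nowhere vanishing measure on this class. Let $\cS_A$ be the Karoubi envelope of the resulting tensor category, which is built from $\Aut(M_A/A)$ as $\cP_A$ is built from $G_A$. A matrix in $\cP_A$ is a function of types over $A$, so it can be evaluated on tuples from $M_A$. The types that are lost contribute nothing to compositions. We thus have a full tensor functor $\cP_A \to \cS_A$. The next result is a pointed form of results in \cite[\S 4]{HNS}.

\begin{lemma} \label{lem:ss}
If $\mu$ satisfies {\rm (Nil)} then $\cS_A$ is a semi-simple pre-Tannakian category.
\end{lemma}

\begin{proof}
Nilpotent elements lift to nilpotent elements along a surjection of finite dimensional algebras. Hence nilpotents in $\cS_A$ have trace zero, and the radical of $\End(\Vec_X)$ lies in the kernel of the trace form. The indicator matrix of an orbit on $X \times X$ pairs non-trivially with its transpose, as the orbit has non-zero measure, and trivially with the other indicator matrices. So the trace form is non-degenerate, and all endomorphism algebras are semi-simple.
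\end{proof}

\begin{example}
Let $\fF$ be the class of total orders, so that $\Omega=\bQ$. The second Delannoy category comes from the measure giving the value $-1$ to $(-\infty,a)$ and $(a,b)$, and the value~0 to $(a,\infty)$ and $\bQ$. For non-empty $A$ we find $M_A=(-\infty,\max A]$.
\end{example}

\subsection{Quasi-regular measures}

The following is the existence theorem of \cite{HS}. Since our class of test categories is larger than theirs, we explain how to deduce this version from \cite{Cou1}.

\begin{proposition} \label{prop:exist}
If $\mu$ is quasi-regular and satisfies {\rm (Nil)} then $\cP$ has an abelian envelope $\cT$. It is pre-Tannakian, and each of its objects is the cokernel of a morphism in $\cP$.
\end{proposition}

\begin{proof}
Choose $A$ with $\mu(x \mid A) \ne 0$ for all $x$, let $a$ enumerate $A$, and put $Z=\Vec_{Ga}$. The category $\cP_A^{\kar}=\cS_A$ is semi-simple. So for each morphism $\phi$ in $\cP^{\kar}$ there is a $G_A$-invariant matrix $\psi$ with $\phi \psi \phi=\phi$. Extending $\psi$ over $Ga$ as in Lemma~\ref{lem:nil}, we see that $Z \otimes \phi$ is split. The object $Z$ is also strongly faithful in the sense of \cite{Cou1}. This means that $Z \otimes -$ is faithful, and that if $f \colon Z \otimes U \to Z \otimes W$ is such that $Z \otimes f$ commutes with the symmetry of $Z \otimes Z$, then $f$ has the form $Z \otimes g$. Both are immediate on comparing matrix entries. By \cite[Theorem~A]{Cou1}, these two properties give a full embedding $\cP \to \cT$ that has the universal property for targets with $\End(\bone)=k$. Here $\cT$ is a category of sheaves on $\cP$, and each object is a quotient of an object of $\cP$ (see \cite[Introduction]{CEOP}), hence a cokernel as claimed. As $\cT$ has an exact tensor functor to $\cS_A$, it is pre-Tannakian.

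It remains to treat other targets. For $Y$ in $\cT$, the object $Z \otimes Y$ lies in $\cP^{\kar}$. Thus $Z \otimes Z$ splits all morphisms in $\cT$, and is projective \cite[\S 2.1]{Cou1}. So $\cT$ has enough projectives, and they lie in $\cP^{\kar}$. Let $F \colon \cP \to \cT'$ be faithful. A sequence in $\cP^{\kar}$ that is exact in $\cT$ splits after tensoring with $Z$. Since $F(Z) \ne 0$, its image under $F$ is exact. Therefore the right exact functor $\cT \to \cT'$ that agrees with $F$ on projectives agrees with $F$ on $\cP$. It inherits a tensor structure by right exactness, and is exact because it commutes with duals. Morphisms of such functors likewise extend uniquely from the projectives.
\end{proof}

\section{A zero--one law} \label{s:law}

In this section we show that an envelope forces the supports $M_A$ to converge. Distality plays no role.

\subsection{Models} \label{ss:model}

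Let $\cS$ be the Delannoy category, or one of the categories $\cS_A$ when (Nil) holds. In either case $\cS$ is semi-simple, and is built from the $\Gamma$-sets for a group $\Gamma$ with a nowhere vanishing measure. A \defn{model} of $\mu$ in $\cS$ is a $\Gamma$-set $M$ with a $\Gamma$-invariant $\fF$-structure, subject to the following condition. If $x_0y_0$ is a tuple in $\Omega$ and $x$ is a tuple in $M$ of the same type as $x_0$, then the set of tuples $y$ in $M$ for which $xy$ has the type of $x_0y_0$ has measure $\mu(y_0 \mid x_0)$.

Given a model $M$, evaluating matrices on tuples from $M$ is compatible with composition. This gives a tensor functor
\begin{displaymath}
\Phi_M \colon \cP \to \cS, \qquad \Vec_{\Omega} \mapsto \Vec_M,
\end{displaymath}
which is faithful if and only if $M$ is universal. By \eqref{eq:refine}, the support $M_A$ is a model of $\mu$ in $\cS_A$. We write $\Phi_A$ for its functor.

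\subsection{Formulas}

Put $V=\Vec_{\Omega}$, and let $\epsilon \colon V \to \bone$ be the matrix with all entries~1. Let $\Psi \colon \cP \to \cT$ be a tensor functor to an abelian tensor category. For a first order formula $\theta(x_1,\ldots,x_n)$ in the language of $\fF$, we define a subobject $\Psi[\theta]$ of $\Psi(V^{\otimes n})$ by recursion.
\begin{itemize}
\item If $\theta$ is quantifier-free then $\Psi[\theta]$ is the summand $\Psi(\Vec_{\theta(\Omega)})$.
\item $\Psi[\theta \vee \theta']$ is the sum of $\Psi[\theta]$ and $\Psi[\theta']$.
\item $\Psi[\neg \theta]$ is the orthogonal complement of $\Psi[\theta]$ for the self-duality of $\Psi(V^{\otimes n})$.
\item $\Psi[\exists x_n \, \theta]$ is the image of $\Psi[\theta]$ under $\Psi(\id^{\otimes (n-1)} \otimes \epsilon)$.
\end{itemize}
Every formula is equivalent to one built in this way, and we only consider such formulas. If $\theta$ is a sentence then $\Psi[\theta]$ is $0$ or $\bone$.

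\begin{lemma} \label{lem:formula}
We have the following:
\begin{enumerate}[(a)]
\item If $\Theta \colon \cT \to \cT'$ is an exact tensor functor then $\Theta(\Psi[\theta])=(\Theta \Psi)[\theta]$.
\item If $M$ is a model of $\mu$ then $\Phi_M[\theta]=\Vec_{\theta(M)}$.
\item Let $M$ and $M'$ be models. If both $\Phi_M$ and $\Phi_{M'}$ factor through $\Psi$ by exact tensor functors, then $M$ and $M'$ satisfy the same sentences.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Theta$ preserves kernels, images and duals. For (b) we use induction on $\theta$, and only the quantifier needs comment. Each orbit $O'$ in $(\exists x_n \, \theta)(M)$ is the projection of an orbit $O$ in $\theta(M)$. The composition $\Vec_{O'} \to \Vec_O \to \Vec_{O'}$ of pull-back and push-forward is multiplication by the measure of a fiber, which is non-zero. So the image of $\Vec_{\theta(M)}$ is all of $\Vec_{(\exists x_n \theta)(M)}$. Finally, (a) and (b) show that a sentence $\theta$ holds in $M$, or in $M'$, exactly when $\Psi[\theta]=\bone$. This proves (c).
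\end{proof}

\subsection{The law}

Recall that a countable structure is $\omega$-categorical if and only if it has finitely many formulas in $n$ variables, up to equivalence, for each $n$. We include finite structures. In an $\omega$-categorical structure $M$, every $\Aut(M)$-stable subset of $M^n$ is defined by a formula without parameters.

\begin{theorem} \label{thm:law}
Suppose that $\Psi \colon \cP \to \cT$ is a weak abelian envelope.
\begin{enumerate}[(a)]
\item For each sentence $\theta$ there is $B$ in $\fF$ such that $\theta$ has the same truth value in $M_A$ for all $A$ containing a copy of $B$.
\end{enumerate}
Let $M$ be a countable structure satisfying the sentences that are eventually true in this sense. It is a universal $\fF$-structure.
\begin{enumerate}[(a),resume]
\item If $\cT$ is pre-Tannakian, or $\Psi$ is full, then $M$ is $\omega$-categorical.
\item If $\Psi$ is full then $M \cong \Omega$.
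\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:nil} and~\ref{lem:ss}, each $\cS_A$ is semi-simple. Let $\cI$ be the set of isomorphism classes in $\fF$, and let $\cI_B \subset \cI$ consist of those containing a copy of $B$. The sets $\cI_B$ have the finite intersection property. Let $\cU$ be any ultrafilter containing them, and let $\cS$ be the ultraproduct of the $\cS_A$ along $\cU$. Its objects are families of objects, and its morphism spaces are the ultraproducts of the morphism spaces. Kernels, cokernels and duals are computed componentwise, so $\cS$ is an abelian tensor category, and $\End(\bone)$ is the ultrapower of $k$.

The $\Phi_A$ define a tensor functor $\Phi \colon \cP \to \cS$. It is faithful, as any given type occurs in $M_A$ for all $A$ in some $\cI_B$. Thus $\Phi \cong \Theta \Psi$ for an exact tensor functor $\Theta \colon \cT \to \cS$. Lemma~\ref{lem:formula} gives
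\begin{equation} \label{eq:los}
\Theta(\Psi[\theta]) = (\Vec_{\theta(M_A)})_{A \in \cI}.
\end{equation}

(a) By \eqref{eq:los}, the set of $A$ such that $\theta$ holds in $M_A$ belongs to $\cU$ if and only if $\Psi[\theta]=\bone$. This condition does not involve $\cU$. Hence the set, or its complement, contains some $\cI_B$. The eventually true sentences therefore form a complete consistent theory, and $M$ exists. The properties of being an $\fF$-structure and of being universal are expressed by sentences of this theory.

(b) Since $\Theta$ is exact and faithful, \eqref{eq:los} shows that $\Psi(V^{\otimes n})=\Psi[\theta] \oplus \Psi[\neg \theta]$. Let $e_{\theta}$ be the projector onto the first summand. Then $\Theta(e_{\theta})$ is the family of diagonal indicator matrices of the sets $\theta(M_A)$. It follows that the $e_{\theta}$ commute, and that $e_{\theta}=e_{\theta'}$ if and only if $\theta(M)=\theta'(M)$. Under either hypothesis $\End(\Psi(V^{\otimes n}))$ is finite dimensional, so any set of commuting idempotents in it is finite.

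(c) If $\Psi$ is full then $e_{\theta}$ comes from a matrix in $\cP$, whose entries depend only on types. So $\theta$ is equivalent in $M$ to a quantifier-free formula. An $\omega$-categorical structure with this property is homogeneous, and a countable homogeneous universal $\fF$-structure is isomorphic to $\Omega$.
\end{proof}

\begin{remark} \label{rmk:field}
The category $\cS$ is the only test category we use whose $\End(\bone)$ may be larger than $k$. If $k$ is finite then it is not larger. If $k=\bC$ then $\End(\bone)$ is an algebraically closed field $K$ of cardinality the continuum. The values of $\mu$ lie in a countable subfield $k_0$, and there is an isomorphism $\sigma \colon \bC \to K$ over $k_0$. Make $\cS$ into a $\bC$-linear category using $\sigma$, define $\Phi$ as above on indicator matrices of orbits, and extend linearly. This is a faithful tensor functor, since the structure constants of $\cP$ lie in $k_0$ and the indicator matrices remain linearly independent over $K$. The proof then goes through as written.
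\end{remark}

\section{Distal classes} \label{s:distal}

In this section $\fF$ is distal. We prove Theorems~\ref{thm:main} and~\ref{thm:weak}, and Corollary~\ref{cor:orders}.

\subsection{Isolation} \label{ss:distal}

Recall from \cite[\S 2.3]{Sno1} that distinct points $y$ and $z$ of a structure $X$ in $\fF$ are \defn{separated} if $X \setminus y$ and $X \setminus z$ have only one amalgamation over $X \setminus \{y,z\}$. For $X \subset \Omega$, this says that $y$ has the same orbit under $G_{X \setminus \{y,z\}}$ as under $G_{X \setminus y}$. A pair $(X,y)$ is a \defn{minimal marked structure} if no point is separated from $y$. Since $\fF$ is distal, we can fix $d \ge 1$ such that all of these have at most $d+1$ points.

We say that a subtuple $u$ of $x$ \defn{isolates} $y$ over $x$ if $G_u y=G_x y$. This is a property of the type of $xy$, so it makes sense in any $\fF$-structure. It implies that $\mu(y \mid x)=\mu(y \mid u)$, by \eqref{eq:refine}. It also implies that if $uy'$ has the type of $uy$ then $xy'$ has the type of $xy$.

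\begin{lemma} \label{lem:isolate}
An $m$-tuple $y$ is isolated over any tuple $x$ by a subtuple of length at most $md$.
\end{lemma}

\begin{proof}
Suppose $m=1$. If $y$ occurs in $x$, take $u=y$. Otherwise delete points separated from $y$, one at a time, until the marked structure is minimal. In general write $y=y'y_m$. Choose $u$ of length at most $md$ so that it isolates $y'$ over $x$, and so that $uy'$ isolates $y_m$ over $xy'$. Given $g \in G_u$, there is $h \in G_x$ with $hgy'=y'$. Then $hgy_m$ lies in $G_{uy'} y_m=G_{xy'} y_m$, and so $gy \in G_x y$.
\end{proof}

\begin{remark} \label{rmk:nil}
If the members of $\fF$ have no non-trivial automorphisms then (Nil) holds, by the following argument from \cite{HS}. Work first in characteristic $p$, and let $\phi$ be an endomorphism of $\Vec_X$ in $\cP_A$. Both $\tr(\phi^p)$ and $\tr(\phi)^p$ are integrals over $X^p$ of functions invariant under cyclic rotation. Rotation acts freely on the orbits off the diagonal, so both equal $\int \phi(x,x)^p \, dx$. Thus nilpotents have trace zero. In characteristic zero, Lemma~\ref{lem:isolate} shows that the values of $\mu$ and the entries of $\phi$ lie in a finitely generated domain, and we reduce modulo its maximal ideals.
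\end{remark}

\subsection{Tight tuples}

A tuple $c$ in an $\fF$-structure $M$ is \defn{tight} if $\mu(x \mid c) \ne 0$ for every tuple $x$ in $M$. Thus $A$ is tight in $M_A$, and $\mu$ is quasi-regular if and only if $\Omega$ has a tight tuple.

A \defn{null tuple} is a tuple $w=uy$, where $u$ has length at most $d$ and $y$ is a single point, such that $\mu(y \mid u)=0$. There are finitely many types of null tuples. We say that a tuple $b$ \defn{cuts} $w$ if $u$ does not isolate $y$ over $ub$. This depends only on the type of $bw$.

\begin{lemma} \label{lem:cut}
A tuple $c$ in an $\fF$-structure $M$ is tight if and only if every null tuple in $M$ is cut by a subtuple of $c$ of length at most $d$.
\end{lemma}

\begin{proof}
We may embed the finitely many points involved into $\Omega$. Suppose that $c$ is tight and $uy$ is null. Then $\mu(y \mid uc) \ne 0$ by \eqref{eq:chain}, so $G_{uc}y$ is a proper subset of $G_u y$. Let $v$ isolate $y$ over $uc$ and have length at most $d$, and let $b$ be the part of $v$ taken from $c$. Then $G_{ub}y \subset G_v y=G_{uc}y$, so $b$ cuts $uy$.

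Suppose that $c$ is not tight. By \eqref{eq:chain}, there are a tuple $x$ and a point $y$ in $M$ with $\mu(y \mid cx)=0$. Let $u$ isolate $y$ over $cx$ and have length at most $d$. Then $uy$ is null, and no subtuple of $c$ cuts it.
\end{proof}

The next proposition is the key step. Note that no bound is assumed on the lengths of the tight tuples.

\begin{proposition} \label{prop:tight}
Let $M$ be an $\omega$-categorical $\fF$-structure. Suppose that each sentence true in $M$ is true in some $\fF$-structure that has a tight tuple. Then $M$ has a tight tuple.
\end{proposition}

\begin{proof}
Fix a type of null tuples, say of length $m$, and let $W \subset M^m$ be the set of tuples of this type. For a tuple $b$ of length at most $d$, let $K_b$ be the set of elements of $W$ cut by $b$. We claim that finitely many of the $K_b$ cover $W$. Granting this for each of the finitely many types, we concatenate all the tuples $b$ that occur, and obtain a tight tuple by Lemma~\ref{lem:cut}.

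Suppose that the claim fails. A \defn{cell} is a set of the form
\begin{displaymath}
Z_{\tau}(e) = \{ w \in M^m \mid \text{$ew$ has type $\tau$} \},
\end{displaymath}
where $e$ is a tuple of length at most $md$. Only finitely many types $\tau$ arise here. Call a cell \defn{large} if it is contained in $W$ and is not covered by finitely many $K_b$. For each $\tau$, the set of $e$ for which $Z_{\tau}(e)$ is large is stable under $\Aut(M)$. It is therefore defined by a formula $\lambda_{\tau}(e)$. The following statements hold in $M$:
\begin{enumerate}[(i)]
\item $W$, which is a cell with $e$ empty, is large.
\item Every large cell is non-empty.
\item If $Z$ is a large cell and $b$ has length at most $d$, then $Z \setminus K_b$ contains a large cell.
\end{enumerate}
Only (iii) needs proof. Write $Z=Z_{\tau}(e)$, and partition $Z \setminus K_b$ according to the type of $ebw$. There are finitely many parts. Each consists of all $w$ with a given type over $eb$, and so is a cell by Lemma~\ref{lem:isolate}. If none of them were large then $Z$ would not be large.

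Using the formulas $\lambda_{\tau}$ in place of the word ``large,'' we can express (i)--(iii) by a single sentence. This sentence holds in some $\fF$-structure $M'$ with a tight tuple $c$. Let $b_1, \ldots, b_r$ be the subtuples of $c$ of length at most $d$. Working in $M'$, we use (i) and (iii) to find cells
\begin{displaymath}
W=Z_0 \supset Z_1 \supset \cdots \supset Z_r
\end{displaymath}
whose parameters satisfy the relevant formulas $\lambda_{\tau}$, with $Z_i$ disjoint from $K_{b_i}$. By (ii), $Z_r$ has an element. This is a null tuple in $M'$ that is cut by no $b_i$, contrary to Lemma~\ref{lem:cut}.
\end{proof}

\begin{corollary} \label{cor:universal}
Suppose that $\cP$ has a weak abelian envelope that is full or pre-Tannakian. Then the structure $M$ of Theorem~\ref{thm:law} has a tight tuple, and $M_C$ is universal for some $C$.
\end{corollary}

\begin{proof}
Each sentence true in $M$ is true in some $M_A$, so the proposition applies. Let $C$ be the structure spanned by a tight tuple. Every finite subset of $M$ embeds into $M_C$, and $M$ is universal.
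\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Proposition~\ref{prop:exist}. Suppose that $\cP$ has an abelian envelope. Then (Nil) holds by Lemma~\ref{lem:nil}. By Theorem~\ref{thm:law}(c) and Corollary~\ref{cor:universal}, $\Omega$ has a tight tuple. Thus $\mu$ is quasi-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\Psi \colon \cP \to \cT$ be the envelope, and let $C$ be as in Corollary~\ref{cor:universal}. Then $\Phi_C$ is faithful, so $\Phi_C \cong \Theta \Psi$ for an exact tensor functor $\Theta \colon \cT \to \cS_C$. Put $N=M_C$ and $H=\Aut(N)$, and let $c$ enumerate $C$. The structure $N$ is $\omega$-categorical, since $H_c$ has finitely many orbits on each $N^n$. Add to $N$ a relation for each $H$-orbit on tuples. The result is homogeneous, and we let $\fF^+$ be the class of its finite substructures.

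We first define $\nu$. For tuples $x$ and $y$ in $N$, let $\nu(y \mid x)$ be the measure of the set $H_x y$ in $\cS_C$. Explicitly,
\begin{displaymath}
\nu(y \mid x) = \textstyle \sum_i \mu(y_i \mid cx),
\end{displaymath}
where the $y_i$ represent the $H_{cx}$-orbits on $H_x y$. Let $c'$ be an $H$-conjugate of $c$. By \eqref{eq:refine}, the sum does not change if we replace $c$ by $cc'$, and by symmetry it does not change if we replace $c$ by $c'$. Thus $\nu(y \mid x)$ depends only on the $H$-orbit of $xy$. Now \eqref{eq:refine} for $\nu$ follows from additivity of the integral in $\cS_C$. Likewise \eqref{eq:chain} follows from Fubini's theorem, as all fibers of $H_x(yz) \to H_x y$ have measure $\nu(z \mid xy)$. So $\nu$ is a measure on $\fF^+$. It is quasi-regular because $\nu(x \mid c)=\mu(x \mid c) \ne 0$.

The category $\cP^+=\uPerm(\fF^+;\nu)$ is the subcategory of $\cS_C$ consisting of $H$-sets and $H$-invariant matrices, and it contains the image of $\cP$. By Lemma~\ref{lem:nil} and Proposition~\ref{prop:exist}, it has an abelian envelope $\cT^+$. The faithful functor $\cP \to \cP^+ \to \cT^+$ extends to an exact tensor functor $\alpha \colon \cT \to \cT^+$.

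We next construct a functor in the other direction. Each $H$-stable subset of $N^n$ has the form $\theta(N)$. By Lemma~\ref{lem:formula}, $\Psi[\theta]$ is a summand of $\Psi(V^{\otimes n})$ with complement $\Psi[\neg \theta]$, and $\Theta$ carries it to $\Vec_{\theta(N)}$. Projecting the all-ones matrix $\bone \to \Psi(V^{\otimes n})$ to this summand gives a morphism that $\Theta$ carries to the indicator function of $\theta(N)$. By duality, every $H$-invariant matrix lifts to $\cT$. The lifts are unique since $\Theta$ is faithful. We therefore obtain a faithful tensor functor $\cP^+ \to \cT$ that extends $\Psi$, and hence an exact tensor functor $\beta \colon \cT^+ \to \cT$.

The universal property of $\cT$ gives $\beta \alpha \cong \id$. As $\beta$ is faithful, $\alpha$ is fully faithful. Its essential image is thus closed under summands and cokernels. It contains $\cP$, hence $\cP^+$, hence all of $\cT^+$ by Proposition~\ref{prop:exist}. So $\alpha$ is an equivalence.
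\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:orders}]
These classes are distal, since a point is isolated by its neighbors in the various orders. By Corollary~\ref{cor:universal}, it is enough to show that no $M_A$ is universal.

Consider $n$ total orders $<_1, \ldots, <_n$. Let $B=\{b,c,e,y\}$, where $b <_i c <_i e$ for all $i$, and where $b <_1 y <_1 c$ and $e <_i y$ for $i \ge 2$. Suppose that a copy of $B$ lies in a single $G_A$-orbit on $\Omega$, and put $t=\mu(y \mid Abce)$. Choose $b'$ with $b <_i b' <_i c$ for all $i$. The orbit $G_{Abce} y$ does not contain $b'$, and $b'$ divides it into two parts according to $<_1$. These are the analogous orbits for $(b,b',e)$ and $(b',c,e)$. Both triples have the type of $(b,c,e)$ over $A$, so $t=2t$ and $t=0$. Therefore $M_A$ has no copy of $B$ whose points all have the same type over $A$.

Let $B^r$ be the $r$th power of $B$, with each order extended lexicographically. Any coloring of $B^r$ with $r$ colors has a monochromatic copy of $B$. Indeed, either the first color occurs in every block $\{z\} \times B^{r-1}$, or some block omits it and we use induction. If $M_A$ were universal, we could embed $B^r$ into it for large $r$ and color points by their types over $A$, a contradiction.

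For cyclic orders we may assume that $A$ is non-empty, as $M_A=\Omega$ for all $A$ if $M_{\emptyset}$ is universal. Cutting at a point of $A$ turns the cyclic orders into total orders, and $t=0$ as before. An embedding of the cyclic structure underlying $B^r$ divides each total order of $B^r$ into at most two intervals on which it is monotone. We refine the coloring by these intervals and conclude in the same way.

For colored orders, let $b<y<c$ with $b$ and $c$ red and $y$ blue. Inserting a red point between $b$ and $c$ shows that $\mu(y \mid bc)=0$. So $M_A$ has no such triple within a gap of $A$, and thus has no long alternating sequence.
\end{proof}

\section{Permutations} \label{s:perm}

In this section we prove Theorem~\ref{thm:perm}, by writing down infinitely many models of each measure on $\fP$. From \cite{Sno1} we need only the main theorem: there are exactly~37 integer-valued measures on $\fP$, and every field-valued measure is the reduction of one of them.

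\subsection{Uniform permutations}

All intervals below consist of rational numbers. Let $\Gamma$ be the group of order automorphisms of $(0,1)$. It acts on $[0,1]$, fixing the endpoints. The Delannoy category $\cD$ is built from $\Gamma$ and the Euler characteristic $\chi$, which is additive, multiplicative, and takes the values $1$ on a point and $-1$ on an open interval \cite{HS,HSS}. In particular, $\chi$ vanishes on half-open intervals.

Let $M$ be a $\Gamma$-set with two invariant total orders $<_1$ and $<_2$. For $a,b \in M \cup \{-\infty\}$, put
\begin{displaymath}
F(a,b) = \chi \{ z \in M \mid z >_1 a \text{ and } z >_2 b \}.
\end{displaymath}
We say that $M$ is \defn{uniform} if there are integers $(p,q,r,s)$, the \defn{parameters}, and a vector of integers $\gamma=(\gamma_{<<},\gamma_{<>},\gamma_{><},\gamma_{>>})$ such that for all $a \in M$ and $b \ne a$ we have
\begin{displaymath}
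F(a,a)=p, \quad F(a,-\infty)=q, \quad F(-\infty,a)=r, \quad F(-\infty,-\infty)=s, \quad F(a,b)=p+\gamma_{\delta\eta}.
\end{displaymath}
Here $\delta$ and $\eta$ record how $a$ compares to $b$ in the first and second orders.

\begin{lemma} \label{lem:uniform}
A universal uniform permutation is a model in $\cD$ of an integer-valued measure on $\fP$. This measure determines the parameters and $\gamma$.
\end{lemma}

\begin{proof}
The points of $M$ outside a finite set with a given type over it form a box, bounded by at most two points of the set in each order. By inclusion--exclusion, its Euler characteristic is a signed sum of values of $F$, corrected by terms for the bounding points themselves. It therefore depends only on the type. By Fubini's theorem, the same is true for the set of extensions of an embedding $Y \to M$ along any embedding $Y \to X$ in $\fP$. These numbers satisfy \eqref{eq:chain} and \eqref{eq:refine}, and each value of $F$ is a sum of them.
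\end{proof}

We say that $M$ has \defn{kind} $(u,v)$ if it is uniform with $\gamma=(0,u,v,0)$. We will use the three kinds $(0,0)$, $(0,1)$ and $(-1,0)$.

\subsection{Building blocks}

A point $\pt$ has parameters $(0,0,0,1)$. The interval $I=(0,1)$ with two equal orders has parameters $(-1,-1,-1,-1)$. Both have every kind, since their two orders agree. The interval $D=(0,1)$ with two opposite orders has kind $(-1,0)$ and parameters $(0,-1,-1,-1)$.

Next let $J$ be $(0,1)$ or $(0,1]$. Order the points $z=(z_x,z_y)$ of $J^2$ lexicographically, by $(z_x,z_y)$ for $<_1$ and by $(z_y,z_x)$ for $<_2$. Let $\kappa$ be the Euler characteristic of the part of $J$ above a point, which is $-1$ or $0$ in the two cases. The set defining $F(a,b)$ consists of a rectangle, a vertical segment, a horizontal segment, and the point $(a_x,b_y)$ if $a_x>b_x$ and $a_y<b_y$. The last condition is equivalent to $a >_1 b$ and $a <_2 b$. Writing $[\,\cdot\,]$ for the indicator of a condition, we get
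\begin{displaymath}
F(a,b) = \kappa^2+2\kappa+[a >_1 b,\ a <_2 b], \qquad q=r=\kappa \cdot \chi(J)+\kappa=0.
\end{displaymath}
So both squares have kind $(0,1)$. The open square $Q=(0,1)^2$ has parameters $(-1,0,0,1)$.

We now define, for each of the three kinds, a permutation $N$ with parameters $(0,0,0,0)$.
\begin{itemize}
\item For kind $(0,1)$, let $N$ be the square $(0,1]^2$ just described.
\item For kind $(0,0)$, let $N=Q \times (0,1]$, where $<_i$ is the lexicographic product of $<_i$ on $Q$ with the usual order. In the sets defining $F$, every fiber over $Q$ is empty or a half-open interval. Thus $F=0$.
\item For kind $(-1,0)$, let $N=[0,1) \times (0,1]$, ordered lexicographically by $(z_x,z_y)$ for $<_1$ and by $(z_y,-z_x)$ for $<_2$. The sets defining $q$, $r$ and $s$ are unions of half-open intervals and products with them, so these vanish. In $F(a,b)$, the rectangle and the vertical segment contribute~0. If $a_x<b_x$, there is also the open segment $(a_x,b_x) \times \{b_y\}$, together with the point $(a_x,b_y)$ when $a_y<b_y$. Thus
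\begin{displaymath}
F(a,b) = -[a_x<b_x,\ a_y \ge b_y] = -[a <_1 b,\ a >_2 b].
\end{displaymath}
\end{itemize}
Each $N$ is universal, since points of a square with distinct coordinates realize all permutations.

\subsection{Sums}

Let $M \oplus M'$ be the disjoint union with $M'$ placed after $M$ in both orders. Let $M \ominus M'$ be the disjoint union with $M'$ placed after $M$ for $<_1$ and before $M$ for $<_2$.

\begin{lemma} \label{lem:sums}
Let $M$ and $M'$ have kind $(u,v)$, with parameters $(p,q,r,s)$ and $(p',q',r',s')$.
\begin{enumerate}[(a)]
\item If $p=q=r$ and $p'=q'=r'=p+s'$, then $M \oplus M'$ has kind $(u,v)$ and parameters $(p',p',p',s+s')$.
\item If $p=p'=-v$, $q+r'=p+u$, $q'=q+s'$ and $r=r'+s$, then $M \ominus M'$ has kind $(u,v)$ and parameters $(p,q',r,s+s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the functions of $M$ and $M'$. The functions of the two sums are given by the following tables, in which the row specifies $a$ and the column specifies $b$.
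\begin{displaymath}
\begin{array}{c|ccc}
\oplus & -\infty & M & M' \\ \hline
-\infty & s+s' & r+s' & r' \\
M & q+s' & F+s' & r' \\
M' & q' & q' & F'
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\ominus & -\infty & M & M' \\ \hline
-\infty & s+s' & r & r'+s \\
M & q+s' & F & q+r' \\
M' & q' & 0 & F'
\end{array}
\end{displaymath}
The result follows by inspection.
\end{proof}

Fix a kind and an integer $n \ge 1$. Let $N_n=N \oplus \cdots \oplus N$, with $n$ summands, and put $X_n=N_n \oplus I$ and $Y_n=\pt \oplus N_n$. Lemma~\ref{lem:sums} produces the universal uniform permutations listed in Figure~\ref{f:models}.

\begin{figure}[ht] \small \centering
\begin{tabular}{c|c|c}
Permutation & Parameters & Kinds \\ \hline
$N_n$ & $(0,0,0,0)$ & all three \\
$Y_n$ & $(0,0,0,1)$ & all three \\
$X_n$ & $(-1,-1,-1,-1)$ & all three \\
$Y_n \oplus I$ & $(-1,-1,-1,0)$ & all three \\ \hline
$Q \ominus X_n$ & $(-1,-1,0,0)$ & $(0,1)$ \\
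$X_n \ominus Q$ & $(-1,0,-1,0)$ & $(0,1)$ \\
$Q \ominus X_n \ominus Q$ & $(-1,0,0,1)$ & $(0,1)$ \\ \hline
$Y_n \ominus D$ & $(0,-1,0,0)$ & $(-1,0)$ \\
$D \ominus Y_n$ & $(0,0,-1,0)$ & $(-1,0)$ \\
$D \ominus Y_n \ominus D$ & $(0,-1,-1,-1)$ & $(-1,0)$
\end{tabular}
\caption{Models for the measures on $\fP$, up to reversing the orders.}
\label{f:models}
\end{figure}

\begin{proposition} \label{prop:all}
Let $\mu$ be one of the~37 measures. After possibly reversing one or both orders, some family in Figure~\ref{f:models} consists of models of $\mu$.
\end{proposition}

\begin{proof}
The measure of a family does not depend on $n$, since it is computed from the parameters and $\gamma$. The figure gives four distinct measures with $\gamma=(0,0,0,0)$, seven with $\gamma=(0,0,1,0)$, and seven with $\gamma=(0,-1,0,0)$.

Reversing $<_1$ replaces $F(a,b)$ by $r-F(a,b)-[a >_2 b]$, and reversing $<_2$ replaces it by $q-F(a,b)-[a <_1 b]$. So both operations preserve uniformity. They send $\gamma=(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ to
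\begin{displaymath}
(-\gamma_3,-\gamma_4-1,-\gamma_1,-\gamma_2-1) \quad \text{and} \quad (-\gamma_2-1,-\gamma_1-1,-\gamma_4,-\gamma_3)
\end{displaymath}
respectively. The orbits of our three vectors are
\begin{gather*}
\{ (0,0,0,0),\ (0,-1,0,-1),\ (-1,-1,0,0),\ (0,-1,1,0) \}, \\
\{ (0,0,1,0),\ (-1,-1,0,-1) \}, \qquad \{ (0,-1,0,0) \}.
\end{gather*}
Since reversal permutes the measures, we obtain at least $4 \cdot 4+2 \cdot 7+1 \cdot 7=37$ distinct measures. By \cite{Sno1}, there are no others.
\end{proof}

For example, $Q \ominus X_n \ominus Q$ is a model of the last measure in the table of \cite[Appendix~C]{Sno1}.

\subsection{The local envelopes}

It remains to tell the members of a family apart. Two distinct points of a permutation \defn{agree} if the two orders compare them in the same way, and \defn{disagree} otherwise. A non-empty subset is \defn{indecomposable} if it is connected under each of these two relations. A union of indecomposable subsets with a common point is indecomposable, so the maximal ones partition the permutation. Let $\ell(M)$ be the number of parts with more than one point. It is unchanged by reversing an order.

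\begin{lemma} \label{lem:count}
We have $\ell(M \oplus M')=\ell(M \ominus M')=\ell(M)+\ell(M')$. Moreover, $\ell=0$ for $\pt$, $I$ and $D$, and $\ell=1$ for $Q$ and each of the three permutations $N$.
\end{lemma}

\begin{proof}
In either sum, one of the two relations never holds between the summands, so an indecomposable subset lies in one summand. In $\pt$, $I$ and $D$, one of the relations is empty. Any two interior points of a square agree with a common point near $(1,1)$, and disagree with a common point near $(1,0)$. So the interior of each square is indecomposable, and the same argument applies to $Q \times (0,1]$. A boundary point other than a corner agrees with one interior point and disagrees with another, so it lies in the same part as the interior. Each of our squares contains at most one corner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $(L_n)_{n \ge 1}$ be a family of models of $\mu$ given by Proposition~\ref{prop:all}, and let $\Phi_n \colon \uPerm(\fP;\mu) \to \cD$ be the functor of $L_n$. It is faithful since $L_n$ is universal. Its local envelope has an exact tensor functor to $\cD$, and so is pre-Tannakian.

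Suppose that $\Phi_m$ and $\Phi_n$ factor, by exact tensor functors, through one functor to an abelian tensor category. By Lemma~\ref{lem:formula}(c), $L_m$ and $L_n$ satisfy the same sentences. They are countable, and $\omega$-categorical because $\Gamma$ has finitely many orbits on tuples of each length. Hence they are isomorphic. By Lemma~\ref{lem:count}, $\ell(L_n)-n$ is independent of $n$, and so $m=n$.
\end{proof}

\begin{thebibliography}{CEOP}

\bibitem[CEOP]{CEOP} Kevin Coulembier, Pavel Etingof, Victor Ostrik, Bregje Pauwels. Monoidal abelian envelopes with a quotient property. \arxiv{2103.00094}

\bibitem[CHS]{CHS} Kevin Coulembier, Nate Harman, Andrew Snowden. Universal properties of Delannoy categories. \arxiv{2510.10317}

\bibitem[Cou1]{Cou1} Kevin Coulembier. Monoidal abelian envelopes. \arxiv{2003.10105}

\bibitem[Cou2]{Cou2} Kevin Coulembier. Homological kernels of monoidal functors. \arxiv{2107.02374}

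\bibitem[CS]{CS} Kevin Coulembier, Andrew Snowden. The second Delannoy category. \arxiv{2601.15574}

\bibitem[Del1]{Del1} Pierre Deligne. Cat\'egories tannakiennes. In \emph{The Grothendieck Festschrift, Vol.~II}, Birkh\"auser, 1990.

\bibitem[Del2]{Del2} Pierre Deligne. La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \emph{Algebraic groups and homogeneous spaces}, Tata Inst.\ Fund.\ Res., 2007.

\bibitem[EH]{EH} Inna Entova-Aizenbud, Thorsten Heidersdorf. Tensor ideals of oligomorphic permutation categories. \arxiv{2611.34187}

\bibitem[FGH]{FGH} Johannes Flake, Jonathan Gruber, Thorsten Heidersdorf. An abelian envelope without the quotient property. \arxiv{2609.17467}

\bibitem[FLP]{FLP} Johannes Flake, Robert Laugwitz, Sebastian Posur. Monoidal adjunctions and abelian envelopes. \arxiv{2601.16092}

\bibitem[Har]{Har} Nate Harman. Deligne categories as limits in rank and characteristic. \arxiv{1601.03426}

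\bibitem[HNS]{HNS} Nate Harman, Ilia Nekrasov, Andrew Snowden. Arboreal tensor categories. \arxiv{2308.06660}

\bibitem[HS]{HS} Nate Harman, Andrew Snowden. Oligomorphic groups and tensor categories. \arxiv{2204.04526}

\bibitem[HSS]{HSS} Nate Harman, Andrew Snowden, Noah Snyder. The Delannoy category. \arxiv{2211.15392}

\bibitem[Mac]{Mac} Dugald Macpherson. A survey of homogeneous structures. \emph{Discrete Math.} \textbf{311} (2011), 1599--1634.

\bibitem[NS]{NS} Ilia Nekrasov, Andrew Snowden. Upper bounds for measures on distal classes. \arxiv{2407.19131}

\bibitem[Sim]{Sim} Pierre Simon. Distal and non-distal NIP theories. \emph{Ann.\ Pure Appl.\ Logic} \textbf{164} (2013), 294--318.

\bibitem[Sno]{Sno1} Andrew Snowden. The thirty-seven measures on permutations. \arxiv{2404.08775}

\end{thebibliography}

\end{document}
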